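\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Commutators in the Siegel modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}

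\begin{abstract}
We show that a matrix $A\in\Sp_{2g}(\Z)$ is a single commutator as soon as the rank of $A-I$ modulo $2$ exceeds an absolute constant. No condition is needed at the odd primes or at the real place, while a condition at $2$ cannot be avoided.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma_g=\Sp_{2g}(\Z)$. Given $A\in\Gamma_g$, we ask whether
\begin{equation}\label{eq:comm}
XYX^{-1}Y^{-1}=A
\end{equation}
can be solved with $X,Y\in\Gamma_g$.

In a non-abelian finite simple group \eqref{eq:comm} is always solvable, as Ore conjectured (\cite{EG}, \cite{LOST}), and there are similar results over local rings \cite{AGKS}. The corresponding problem for arithmetic groups of higher rank was raised by Shalev for $\SL_n(\Z)$ (see \cite{Sh}). Most of what is known about it concerns products of several commutators. The commutator width of $\Gamma_g$ is finite for $g\ge3$ by bounded generation \cite{Ta}, and that of $\SL_n(\Z)$ is at most six for large $n$ \cite{DV}. Smaller bounds hold over rings of stable rank one (\cite{AVY}, \cite{Sm}).

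For single commutators and $g=1$, Ghosh, Meiri and Sarnak \cite{GMS} prove a profinite Hasse principle over $\Z$, and show that it can fail over $\Z[\frac1\ell]$. In higher genus, Catanese, Corvaja and Zannier \cite{CCZ} treat certain products of commuting transvections, which arise from fibrations over elliptic curves. We have found no result in the literature that solves \eqref{eq:comm} for a positive proportion of $\Gamma_g$. We prove the following.

\begin{enumerate}[label=(\Roman*).]
\item There is an absolute constant $C$ such that every $A\in\Gamma_g$ with $\rk_{\F_2}(A-I)\ge C$ is a commutator. Hence all but a proportion $2^{-2g^2+O(g)}$ of the congruence classes modulo $2$ consist entirely of commutators.

\item For odd $g$ there is a congruence class modulo a power of $2$ that contains no commutator. So the hypothesis in (I) cannot be replaced by a condition on ranks over $\Q$ or modulo odd primes.
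\end{enumerate}

We do not decide \eqref{eq:comm} in the remaining classes modulo $2$, and we do not compute $C$. In particular (I) says nothing for small $g$.

To prove (I) (see Theorem \ref{thm:main}) we write $A$ as a quotient of two conjugates of a matrix $Y$ that depends only on $g$. Over fields and local rings this is done by a Gauss decomposition with prescribed diagonal (\cite{EG}, \cite{AGKS}). That method needs units whose differences are units, as does its version for $\SL_2$ over a principal ideal domain in \cite[\S4]{GMS}. There are no such units in $\Z$, and we use instead diagonal blocks with comaximal characteristic polynomials.

Elimination with these blocks leaves a symplectic matrix $B$ of bounded size, which cannot be prescribed. The main step (Section \ref{sec:global}) arranges the early stages of the elimination so that each of them can multiply $B$ by a transvection, without changing any diagonal block. Bounded generation, uniform in the level \cite{Tr}, then moves $B$ through a full congruence class of odd level. The use of bounded generation to dispose of a small corner goes back to \cite{DV}; here it has to be done without spending a further commutator.

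What remains is a problem over $\Z_p$ for odd $p$. It is solved in Section \ref{sec:local}, where (II) is also proved. Four elementary lemmas are collected in the Appendix.

\section{The commutator equation in $\Sp_{2g}(\Z)$}

\begin{notation}\
\begin{enumerate}
\item $V$ is a free module of rank $2g$ over $\Z$, $\Z/N\Z$ or $\Z_p$, with a unimodular alternating form $\omega$. We call $g$ its genus. A submodule is \emph{primitive} if it is a direct summand, and $\sat$ denotes saturation. The principal congruence subgroup of level $N$ is $\Gamma_g(N)$. A congruence modulo $0$ is an equality.

\item For $Y$ in a symplectic or general linear group, $\cD(Y)$ is the set of all $Y_1Y_2^{-1}$ with $Y_1,Y_2$ conjugate to $Y$ in that group. It is invariant under conjugation and consists of commutators.

\item For $A\in\Sp(V)$ and a prime $\ell$, put $q_A(x)=\omega(Ax,x)$ and $\delta_\ell(A)=\min_{\mu\in\F_\ell}\rk_{\F_\ell}(A-\mu)$.

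\item For $a\perp b$, the Eichler transvection $T_{a,b}$ is $x\mapsto x+\omega(a,x)b+\omega(b,x)a$.

\item A \emph{frame} of size $n$ is a pair $(F,F')$ of isotropic free submodules of rank $n$ which $\omega$ puts in perfect duality. Then $V=F\oplus V'\oplus F'$ with $V'=(F\oplus F')^\perp$. Let $\varphi$ and $\pi$ be the projections to $F$ and $V'$. The kernel of $\varphi$ is $F'^\perp$, and $\pi$ preserves $\omega$ on $F^\perp$ and on $F'^\perp$.

\item $\cU^+$ and $\cU^-$ are the unipotent radicals of the stabilizers of $F$ and $F'$. The element of their common Levi subgroup that acts by $b$ on $F$ and by $B$ on $V'$ is $\Lambda(b,B)$.

\item The \emph{pivot} of $A$ in a frame is $b=\varphi A|_F$. If it is invertible, then $A=u^-\Lambda(b,A')u^+$ with unique $u^\pm\in\cU^\pm$ and $A'\in\Sp(V')$. We call $A'$ the \emph{complement}. It satisfies
\begin{equation}\label{eq:compl}
A'(\pi x)=\pi(Ax)\quad\text{whenever } x\perp F \text{ and } Ax\perp F'.
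\end{equation}
\end{enumerate}
\end{notation}

Write $P^*$ for the reciprocal of a polynomial $P$. By Lemma \ref{lem:polys} we can fix even monic polynomials $P_0,P_1,\ldots\in\Z[t]$ with constant term $1$ such that
\[
t^2+1,\ P_0,\ P_0^*,\ P_1,\ P_1^*,\ \ldots
\]
are pairwise comaximal, $\deg P_0=6$, $\deg P_1=52$, $4\mid\deg P_i$ for $i\ge1$, and $\log\deg P_i=o(i)$.

\begin{definition}
A \emph{block} of type $i\ge2$ is the companion matrix $h$ of a power of $P_i$. We say that $A$ \emph{reduces} to $A'$ along $h$ if a conjugate of $A$ has, in some frame, pivot in $\cD(h)$ and complement $A'$. Reduction along a sequence of blocks is defined by iteration.
\end{definition}

\begin{lemma}\label{lem:rigid}
Let $h\in\GL(F)$ and $Y'\in\Sp(V')$ have characteristic polynomials $\Theta$ and $\Xi$, with $\Theta$ comaximal to $\Theta^*\Xi$. Put $Y=\Lambda(h,Y')$.
\begin{enumerate}[label=\upshape(\arabic*)]
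\item Every element of $\cU^+Y$ or $\cU^-Y$ is conjugate to $Y$.
\item If $A$ has pivot in $\cD(h)$ and complement in $\cD(Y')$, then $A\in\cD(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\cU^+$ is a central extension of $F\otimes V'$ by the symmetric tensors in $F\otimes F$. By comaximality, $\operatorname{Ad}Y-1$ is invertible on both. So $u\mapsto uYu^{-1}Y^{-1}$ maps $\cU^+$ onto itself, and likewise for $\cU^-$. This proves (1). In (2) we have $A=(u^-Y_1)\big((u^+)^{-1}Y_2\big)^{-1}$, with $Y_1,Y_2$ conjugate to $Y$ in the Levi subgroup, and (1) applies to both factors.
\end{proof}

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for all $g$, every $A\in\Gamma_g$ with $\rk_{\F_2}(A-I)\ge C$ is a commutator in $\Gamma_g$.
\end{theorem}

The theorem rests on a global and a local statement.

\begin{proposition}\label{prop:global}
Let $\mathcal I$ be an infinite arithmetic progression of types. For every sufficiently large $k$ there is a constant $C$ with the following property. For each $g\ge C$ there are blocks $h_1,\dots,h_\nu$ of distinct types in $\mathcal I$ and of sizes $n_1,\dots,n_\nu$, with
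\[
n_i\le \tfrac1{100}(g-n_1-\dots-n_{i-1}),\qquad k':=g-n_1-\dots-n_\nu\in[k,2k],
\]
such that, for every prime $\ell$ and every $A\in\Gamma_g$ with $\delta_\ell(A)\ge C$, there are $B\in\Gamma_{k'}$ and $N$ prime to $\ell$ for which $A$ reduces along $h_1,\dots,h_\nu$ to every element of $\Gamma_{k'}(N)B$.
\end{proposition}

\begin{proposition}\label{prop:local}
For every sufficiently large $g$ there is $Y_g\in\Gamma_g$ such that $\cD(Y_g)$, formed in $\Sp_{2g}(\Z_p)$, is the whole group for every odd prime $p$. Its characteristic polynomial is comaximal to $P_i$ for all even $i\ge2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:global} to the even types, with $k$ so large that Proposition \ref{prop:local} holds in every genus at least $k$. If $\rk_{\F_2}(A-I)\ge2C$, then $g\ge C$ and $\delta_2(A)\ge C$. We obtain $B\in\Gamma_{k'}$ and an odd $N$.

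By Proposition \ref{prop:local}, $B$ lies in $\cD(Y_{k'})$ modulo $N$. Since $\Gamma_{k'}\to\Sp_{2k'}(\Z/N\Z)$ is onto, the two conjugating matrices lift to $\Gamma_{k'}$. So some $B'\in\Gamma_{k'}(N)B$ lies in $\cD(Y_{k'})$ over $\Z$. As $A$ reduces to $B'$, repeated use of Lemma \ref{lem:rigid}(2) shows that $A$ is a commutator.
\end{proof}

\begin{corollary}
The cosets of $\Gamma_g(2)$ that contain a non-commutator form a proportion at most $2^{-2g^2+O(g)}$ of all cosets.
\end{corollary}

\begin{proof}
There are at most $2^{4gC}$ matrices of size $2g$ and rank less than $C$ over $\F_2$, while $|\Sp_{2g}(\F_2)|>2^{2g^2}$.
\end{proof}

\section{Reduction to bounded genus}\label{sec:global}

In this section $V$ is a $\Z$-lattice of genus $g\ge10$ and $A\in\Sp(V)$.

\subsection{Choosing the pivot}

We use Ekedahl's sieve (\cite{Ek}, \cite[\S3]{Bh}) in the following form. Suppose that some polynomials in $\Z[x_1,\dots,x_n]$ have a common zero locus of codimension at least two in $\mathbb C^n$, and that for no prime $p$ do they all vanish at every point of $\F_p^n$. Then every non-empty open cone contains an integer point at which their values have greatest common divisor $1$. The next lemma is a variant of a result of Laffey and Reams \cite{LR}.

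\begin{lemma}\label{lem:pair}
Let $L\subset V$ be primitive of corank $r\le g/2$. Let $N\Z$ be the smallest ideal such that $(A-\lambda)L\subset NV$ for some $\lambda\in\Z$.
\begin{enumerate}[label=\upshape(\arabic*)]
\item $\lambda^2\equiv1\pmod N$.
\item There are $v\in L$ and $u\in V$, spanning a primitive sublattice of rank two, with $Av=\lambda v+Nu$. If $N=0$ we may take $u\in L$.
\item If $\delta_\ell(A)>r+1$, then $\ell\nmid N$, and $v$ can be taken in any non-empty open cone of $L\otimes\mathbb R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integer $N$ is the content of the class of $A|_L$ in $\Hom(L,V)$ modulo the multiples of the inclusion. For $x,y\in L$ we have $\omega(x,y)\equiv\lambda^2\omega(x,y)\pmod N$. These values generate $\Z$, since $L$ is too large to be isotropic modulo a prime. This gives (1).

The case $N=0$ of (2) is trivial. Otherwise put $T=(A-\lambda)|_L/N$, which is not scalar modulo any prime. We need $v\wedge Tv$ to be primitive. This function does not vanish at all points of $L/pL$ for any $p$. Its complex zero locus is the union of the intersections of $L\otimes\mathbb C$ with the eigenspaces of $A$. If these have codimension at least two, the sieve applies.

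If one of them has codimension one, its dimension exceeds $g$, so its eigenvalue is rational. Then $Tv=\mu v+\xi(v)w$ with $\mu\in\Z$ and with $\xi$ and $w$ primitive. We apply the sieve to $v\wedge w$ on the affine hyperplane $\xi(v)=1$. In this case $\delta_\ell(A)\le r+1$ for every $\ell$. Finally, $\ell\mid N$ implies $\delta_\ell(A)\le r$. This proves (2) and (3).
\end{proof}

We iterate the lemma as follows. Let $X_0,L_0\subset V$ be primitive, and let $X_0^c$ be a direct complement of $X_0$. For $i=1,\dots,m$ apply Lemma \ref{lem:pair} to
\[
L_i=\{v\in V:\ v,Av\in L_0\cap X_{i-1}^c\cap X_{i-1}^\perp\},
\]
obtaining $v_i,u_i\in L_0\cap X_{i-1}^c\cap X_{i-1}^\perp$ and integers $N_i,\lambda_i$. Put $X_i=X_{i-1}\oplus\langle v_i,u_i\rangle$, and let $X_i^c$ be a direct complement of $\langle v_i,u_i\rangle$ in $X_{i-1}^c$. We call this a \emph{run} of length $m$ from $(X_0,L_0)$.

The corank of $L_i$ is at most $2\operatorname{corank}L_0+4\rk X_0+8(i-1)$. As the $L_i$ decrease, $N_i\mid N_{i+1}$ and $\lambda_{i+1}\equiv\lambda_i\pmod{N_i}$. After adding a multiple of $v_i$ to $u_i$, we therefore have, with a single $\lambda$,
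\begin{equation}\label{eq:run}
Av_i=\lambda v_i+N_iu_i\quad(1\le i\le m),\qquad (A-\lambda)L_m\subset N_mV.
\end{equation}
The planes $\langle v_i,u_i\rangle$ are orthogonal to each other and to $X_0$, and $V$ is the direct sum of $X_0$, these planes and $X_m^c$.

\begin{lemma}\label{lem:plain}
Let $h$ be a block of size $n\le g/100$.
\begin{enumerate}[label=\upshape(\arabic*)]
\item For every hyperbolic plane $H\subset V$ there is a frame with $F'\perp H$ in which $A$ has pivot in $\cD(h)$.
\item If $\delta_\ell(A)$ is sufficiently large in terms of $n$, there is a frame in which $A$ has pivot in $\cD(h)$ and both indices of inertia of $q_{A'}$ are at least $n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Make a run of length $n$ from $(H,V)$, and put $F=\langle v_1,\dots,v_n\rangle$. By Lemma \ref{lem:complete} there is $b\in\cD(h)$ with $b\equiv\lambda\pmod{N_n}$. Define a retraction $\varphi:X_n\to F$ by $\varphi(H)=0$ and $\varphi(u_i)=(b-\lambda)v_i/N_i$, read as $0$ when $N_i=0$. Then $\varphi A|_F=b$, and Lemma \ref{lem:frame} gives the frame.

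(2) Now $N_n\neq0$. The frame of (1) has $F'\cap X_n=0$, so $F+F'+AF$ has rank $3n$. Hence there are $x_1,\dots,x_n\in V\otimes\Q$ with
\[
x_i\perp F,\qquad Ax_i\perp F',\qquad \omega(Ax_i,v_j)=\delta_{ij}.
\]
Make a second run of length $n$, starting from the saturation of the span of $X_n$, $A^{-1}F$, $A^{-1}F'$ and the $x_i,Ax_i$, and add its $i$-th vector $v$ to $x_i$. The displayed conditions persist, and the $2n$ vectors $x_i,Ax_i$ become linearly independent modulo $X_n$.

So for arbitrarily large $M$ there is $\psi\in\Hom(V,F)$ which vanishes on $X_n$ and on the $Ax_i$, with $\psi(x_i)=(-1)^iMv_i$. Let $\varphi$ be the projection of the first frame, and apply Lemma \ref{lem:frame} to $\varphi+\psi$ on the saturated span of $X_n$ and the $x_i,Ax_i$. The pivot is unchanged. For $x=\sum c_ix_i$, \eqref{eq:compl} gives in the new frame
\[
q_{A'}(\pi x)=q_A(x)-\omega(Ax,\varphi x)-M\sum(-1)^ic_i^2 .
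\]
For large $M$ this form has signature $(n/2,n/2)$.
\end{proof}

\subsection{Absorbing a transvection}

\begin{lemma}\label{lem:double}
Let $h,h'$ be blocks of sizes $n,n'$ with $n\ge4n'$. Suppose that $\delta_\ell(A)$ and both indices of inertia of $q_A$ are sufficiently large in terms of $n$. Let $H\subset V$ be a hyperbolic plane and $e\in H$. Then there are a frame $(F,F')$ of $V$ and a frame $(G,G')$ of $V'$ such that:
\begin{enumerate}[label=\upshape(\arabic*)]
\item $F'\perp H$, and $A$ has pivot in $\cD(h)$;
\item $G'$ and $A'G$ are orthogonal to $\pi H$;
\item $A'x=dx+N\varepsilon(x)\pi e$ for $x\in G$, where $d\in\cD(h')\subset\GL(G)$, the functional $\varepsilon:G\to\Z$ is onto, and $\ell\nmid N$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Two runs.} Put $X_0=\sat(A^{-1}H+H+AH)$ and $m=n-n'$. Make a run of length $m$ from $(X_0,V)$, with the notation \eqref{eq:run}. Then make a run of length $5n'$ from $(X_m,L')$, where
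\[
L'=\{v\in L_m:\ v,Av\in X_m^c\}.
\]
Let $N$ be its last modulus. We have $N_m\mid N$ and $\ell\nmid N$, and we may use the same $\lambda$ in both runs.

By Lemma \ref{lem:pair}(3) we can make the signs of $q_A$ on the vectors $v$ of the second run alternate. The form $q_A$ is diagonal on these vectors. By Meyer's theorem, each consecutive group of five has a primitive combination $z_j$ with $q_A(z_j)=0$, where $1\le j\le n'$. Write $Az_j=\lambda z_j+M_jy_j$ with $y_j$ primitive. Then $M_j\mid N$, because the coefficients of $z_j$ are coprime. Let $Z$ and $Z_1$ be the spans of the $z_j$ and of the $y_j$. The lattice $Z\oplus Z_1$ is isotropic, lies in $L'\cap X_m^\perp$, and $X_m\oplus Z\oplus Z_1$ is primitive.

\emph{The lattice $F$.} By Lemma \ref{lem:complete}, choose $d\in\cD(h')\subset\GL(Z)$ with $d\equiv\lambda\pmod N$. Choose any surjection $\varepsilon:Z\to\Z$, and put
\begin{equation}\label{eq:fj}
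f_j=\big(Az_j-dz_j-N\varepsilon(z_j)e\big)/M_j\ \in\ y_j+Z+\Z e .
\end{equation}
Let $F_0=\langle f_1,\dots,f_{n'}\rangle$ and $F=F_0\oplus\langle v_1,\dots,v_m\rangle$. Then $Z\oplus F$ is primitive and isotropic.

\emph{The retraction.} Put $K_0=\sat(H+AH)$ and $K=K_0+AZ$. From \eqref{eq:fj} and $dZ=Z$ we get
\[
K+F_0=K_0\oplus Z\oplus Z_1,\qquad A^{-1}K+F_0=A^{-1}K_0\oplus Z\oplus Z_1 .
\]
Comparing ranks, the sums $K+F_0$ and $K+AF_0$ are direct, and they are primitive. Hence
\[
W_0:=\sat(K+F_0+AF_0)=K\oplus F_0\oplus W_1,\qquad \rk W_1\le n'.
\]
By the definition of $L'$ we have $W_0\subset X_0\oplus X_m^c$. So $W=W_0\oplus\langle v_1,u_1,\dots,v_m,u_m\rangle$ is primitive.

Define $\varphi:W_0\to F$ to be zero on $K$, the identity on $F_0$, and a primitive embedding of $W_1$ into $\langle v_1,\dots,v_m\rangle$. It embeds $W_0/K$ primitively, so $\beta=\varphi A|_{F_0}$ is injective with primitive image. Since $Z+Z_1\subset L_m$ and $(A-\lambda)e\in K$, we have $(A-\lambda)F_0\subset N_mW_0+K$. Thus $\beta\equiv\lambda\pmod{N_m}$.

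By Lemma \ref{lem:complete}, $\beta$ extends to $b\in\cD(h)$ with $b\equiv\lambda\pmod{N_m}$. Extend $\varphi$ to $W$ by $\varphi(v_i)=v_i$ and $\varphi(u_i)=(b-\lambda)v_i/N_i$. Lemma \ref{lem:frame} gives a frame $(F,F')$ with pivot $b$ and $F'\perp K$. This proves (1).

\emph{The second frame.} The map $\pi$ identifies $Z$ with a primitive isotropic sublattice $G$ of $V'$. As $Z\perp F$ and $AZ\perp F'$, (3) follows from \eqref{eq:compl} and \eqref{eq:fj}. The lattices $AZ$ and $H$ are orthogonal and lie in $F'^\perp$, so $A'G\perp\pi H$. Choose an isotropic $G'$ dual to $A'G$ inside the orthogonal complement of $\pi H$ in $V'$. By (3) it is also dual to $G$.
\end{proof}

In this lemma $\pi e$ is orthogonal to both $G$ and $G'$, by (2) and (3). The next lemma explains the purpose of (3).

\begin{lemma}\label{lem:absorb}
Let $(G,G')$ be a frame and $e\perp G\oplus G'$. Let $B$ be symplectic with $Bx=dx+N\varepsilon(x)e$ for $x\in G$, where $d\in\GL(G)$ and $\varepsilon:G\to\Z$ is onto. Let $B'$ be its complement. Then for every $w\perp G\oplus G'\oplus\Z e$, some conjugate of $B$ has pivot $d$ and complement $T_{e,Nw}B'$.
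\end{lemma}

\begin{proof}
Take $f'\in G'$ with $\omega(f',dx)=\varepsilon(x)$ for $x\in G$, and $f\in G$ with $\omega(f',f)=1$. An element of $\cU^-$ is determined by its restriction to $G$, so $B=T_{f',Ne}\Lambda(d,B')u^+$. The element $T=T_{f,-w}\in\cU^+$ fixes $e$ and sends $f'$ to $f'+w$. Therefore
\[
TT_{f',Ne}T^{-1}=T_{f'+w,Ne}=T_{f',Ne}T_{e,Nw},
\]
and $TBT^{-1}\in T_{f',Ne}\,\Lambda(d,T_{e,Nw}B')\,\cU^+$.
\end{proof}

\begin{lemma}\label{lem:bg}
Let $k\ge3$, and let $e,e'\in\Z^{2k}$ satisfy $\omega(e,e')=1$. There are integers $\kappa$ and $c$, depending only on $k$, such that for all $N\ge1$ every element of $\Gamma_k(N^c)$ is a product $T_\kappa\cdots T_1$. Here $T_j=T_{e,Nw_j}$ for odd $j$ and $T_j=T_{e',Nw_j}$ for even $j$.
\end{lemma}

\begin{proof}
We use three known facts, in which all bounds depend only on $k$.
\begin{enumerate}[label=(\alph*)]
\item $\Gamma_k(M)$ is normally generated in $\Gamma_k$ by the root elements of level $M$ (\cite{Me}, \cite{BMS}).
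\item Every element of that normal closure is a product of boundedly many $\Gamma_k$-conjugates of root elements of level $M$ \cite[Theorem 3.1]{Tr}.
\item Every element of $\Gamma_k$ is a product of boundedly many root elements \cite{Ta}.
\end{enumerate}
Extend $e,e'$ to a symplectic basis, in which they have weights $\pm\epsilon_1$. The allowed factors include the identity and the root elements of level $N$ for the roots $\pm\epsilon_1\pm\epsilon_j$, $j\ne1$. The product $T_{e,w}T_{e,w'}T_{e,-w-w'}$ is the transvection $x\mapsto x+\omega(w,w')\omega(e,x)e$. So we also obtain the roots $\pm2\epsilon_1$ at level $N^2$. The Chevalley commutator formula now gives every root element of level $N^4$ as a bounded product.

The same formula writes $x_\alpha(M^3a)$ as a bounded product of root elements of level $M$ for roots other than $\pm\alpha$. It follows that the conjugate of $x_\alpha(M^3a)$ by any root element is a bounded product of root elements of level $M$. By (c) and iteration, there is $c$ such that every conjugate of a root element of level $N^c$ is a bounded product of root elements of level $N^4$. Now apply (a) and (b).
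\end{proof}

\subsection{Proof of Proposition \ref{prop:global}}

\emph{The blocks.} Split $\mathcal I$ into two infinite progressions $\mathcal I_1$ and $\{i_1<i_2<\cdots\}$. Take $k$ so large that $\deg P_{i_j}\le x/200$ whenever $x\ge k$ and $j=\lfloor200\log x\rfloor$. Let $\kappa$ and $c$ work in Lemma \ref{lem:bg} for all genera in $[k,2k]$. The sequence of blocks consists of:
\begin{enumerate}[label=(\alph*)]
\item one block $h_1$ with type in $\mathcal I_1$;
\item $\kappa$ pairs $h,h'$ as in Lemma \ref{lem:double}, of further distinct types in $\mathcal I_1$;
\item as long as the remaining genus $x$ exceeds $2k$, a block of type $i_j$, where $j=\lfloor200\log x\rfloor$, and of size between $x/200$ and $x/100$.
\end{enumerate}
In (c) the index $j$ drops at each step, so the types are distinct, and the final genus $k'$ lies in $[k,2k]$. We fix the blocks in (b) first, then take $h_1$ large, and then take $C$ large.

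\emph{One reduction.} In a frame of size $n$, the complement agrees with $A$ on $\{x\in V':Ax\in V'\}$, which is primitive of corank at most $4n$ in $V$. So $\delta_\ell$ and the indices of inertia drop by at most $4n$ on passing to the complement. We can therefore apply Lemma \ref{lem:plain}(2) in (a), Lemma \ref{lem:double} to each pair in (b), and Lemma \ref{lem:plain}(1) in (c).

Let $A_i\in\Sp(V_i)$ be the complement after the $i$-th block, and let $(F_i,F_i')$ be the frame of $V_i$ used next. We choose a hyperbolic plane $H_1=\langle e,e'\rangle\subset V_1$, and arrange at each step that $F_i'\perp H_i$, where $H_{i+1}=\pi H_i$. We keep the names $e,e'$ for the projected vectors. In (b) we use $e$ and $e'$ alternately. Let $N_0$ be the product of the $\kappa$ integers $N$ that arise there. It is prime to $\ell$.

\emph{All the reductions.} Let $M$ be the orthogonal complement of $H_\nu$ in $V_\nu$. Since $H_i\subset H_{i+1}+F_i'$, we have $H_i\perp M$ for every $i$, and the projections identify $H_i\oplus M$ isometrically with $V_\nu$. For $\gamma\in\Sp(V_\nu)$, let $\gamma_i\in\Sp(V_i)$ act as $\gamma$ on $H_i\oplus M$ and trivially on its orthogonal complement.

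The element $\gamma_i$ fixes $F_i'$ pointwise and induces $\gamma_{i+1}$ on $F_i'^\perp/F_i'$. So $\gamma_i\in\cU^-\Lambda(1,\gamma_{i+1})$. Thus $\gamma_iA_i$ has the same pivot as $A_i$, and its complement is $\gamma_{i+1}A_{i+1}$.

Suppose now that $(F_i,F_i')$ is one of the frames $(G,G')$, say one constructed with $e$. By Lemma \ref{lem:double}(2) and (3), $A_iG$ is orthogonal to $H_i\oplus M$. Hence $\gamma_iA_i$ agrees with $A_i$ on $G$. By Lemma \ref{lem:absorb}, $\gamma_iA_i$ then reduces along $h_{i+1}$ to $(T_{e,N_0w}\gamma)_{i+1}A_{i+1}$, for every $w\in V_\nu$ orthogonal to $e$.

Starting from $\gamma=1$, we conclude that $A$ reduces to $T_\kappa\cdots T_1A_\nu$ for all choices of the factors in Lemma \ref{lem:bg} at level $N_0$. The proposition follows with $B=A_\nu$ and $N=N_0^c$. \qed

\section{Local analysis}\label{sec:local}

Until \S\ref{sec:two}, $p$ is an odd prime and a bar denotes reduction modulo $p$. For $Z$ symplectic of genus $g$, define a monic polynomial $Q_Z$ of degree $g$ by
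\[
\det(t-Z)=t^gQ_Z(t+t^{-1}).
\]

Apply Proposition \ref{prop:global} to the odd types, with a fixed $k>100$, and call the resulting constant $C_0$. For $g\ge C_0$ we obtain blocks $h_1,\dots,h_\nu$ and a genus $k'\equiv g\pmod2$. Every even integer that is at least $100$ has the form $6a+52b$ with $a,b\ge0$. Let $h_0$ be the companion matrix of a polynomial $P_0^aP_1^b$ of degree $2\lfloor k'/2\rfloor$.

Let $Y^\circ$ be the symplectic matrix of genus $2\lfloor g/2\rfloor$ that preserves two complementary Lagrangians and acts on the first by $h_1\oplus\dots\oplus h_\nu\oplus h_0$. Put
\[
Y_g=Y^\circ\ \ (g\text{ even}),\qquad Y_g=Y^\circ\oplus J\ \ (g\text{ odd}),\qquad J=\begin{bmatrix}0&-1\\1&0\end{bmatrix}.
\]
The matrix $\bar Y_g$ is cyclic and has no eigenvalue $\pm1$.

\begin{lemma}\label{lem:class}
If $Z\in\Sp_{2g}(\Z_p)$ is cyclic modulo $p$ and $Q_Z=Q_{Y_g}$, then $Z$ is conjugate to $Y_g$. In particular $-Y_g$ is conjugate to $Y_g$.
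\end{lemma}

\begin{proof}
By comaximality, $V$ is the sum of two dual isotropic cyclic $\Z_p[Z]$-modules and, for odd $g$, of a plane orthogonal to them on which $Z^2=-1$. On this plane the binary form $\omega(x,Zx)$ is unimodular, so it represents $1$. In the basis $x,Zx$ the matrix of $Z$ is then $J$. The last assertion holds because the characteristic polynomial of $Y_g$ is even.
\end{proof}

\subsection{Solutions modulo $p$}

For cyclic $Y\in\Sp(V)$ over $\F_p$, let $\fz(Y)=\F_p[Y]\cap\fsp(V)$ be its centralizer in the Lie algebra.

\begin{lemma}\label{lem:field}
Let $g$ be sufficiently large in terms of $C_0$, and let $V$ be a symplectic space over $\F_p$ of genus $2\lfloor g/2\rfloor$.
\begin{enumerate}[label=\upshape(\arabic*)]
\item For $0\ne E\in\fsp(V)$ there is a conjugate $Y$ of $Y^\circ$ such that $\Tr(Ez)=0$ for all $z\in\fz(Y)$, and no non-zero $z\in\fz(Y)$ commutes with $E$.
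\item For $A\in\Sp(V)$ with $0<\rk(A-1)<C_0$ there is a conjugate $Y$ of $Y^\circ$ such that $AY$ is conjugate to $Y$, and no non-zero $z\in\fz(Y)$ commutes with $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We first find complementary Lagrangians with $EF\subset F'$ and $EF'\subset F$. The generalized eigenspaces of $E$ for $1$ and $-1$ form a sum $M\oplus M^*$. Choose a symmetric isomorphism $\theta:M\to M^*$ for which $E|_M$ is self-adjoint, and take the graphs of $\pm\theta$. On the orthogonal complement, $(1+E)(1-E)^{-1}$ is symplectic. By Wonenburger's theorem \cite{Wo} it is a product of two anti-symplectic involutions. Either of them anticommutes with $E$, and we take its two eigenspaces.

We may assume that the symmetric form $S(x,y)=\omega(Ex,y)$ on $F$ is non-zero. Let $Y$ preserve $F$ and $F'$, and act on $F$ by the cyclic map of Lemma \ref{lem:skew}, with the characteristic polynomial of $h_1\oplus\dots\oplus h_\nu\oplus h_0$. Each $z\in\fz(Y)$ preserves $F$ and $F'$, so $\Tr(Ez)=0$. If $z$ commutes with $E$, then $z|_F$ is skew for $S$, and $z=0$.

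(2) We use Wall's parametrization \cite{Wa}. Let $r=\rk(A-1)$. Write $A=1+\iota\chi^{-1}\iota^*$, where $\iota:\F_p^r\to V$ is injective with columns $\iota_a$, $(\iota^*x)_a=\omega(\iota_a,x)$, and $\chi\in\GL_r(\F_p)$. Such a map is symplectic exactly when $\iota^*\iota=\chi^\top-\chi$. By Witt's theorem $\chi$ determines $A$ up to conjugacy, and every $\chi$ occurs in genus at least $r$.

At most $2C_0^2$ elementary row operations of determinant one make $\chi$ symmetric. We argue by induction on their number, using up one of $h_1,h_2,\dots$ for each. By the bound on the sizes $n_i$, there are enough blocks, and the remaining genus stays above $C_0+3$ when $g$ is large.

If $\chi$ is symmetric, the image of $\iota$ is isotropic. Then $A\in\cU^-$ for a frame of two Lagrangians. Choose $Y$ as in (1), using all the remaining blocks and the form $S(x,y)=\omega((A-1)x,y)$. By Lemma \ref{lem:rigid}(1), $AY$ is conjugate to $Y$.

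Otherwise let $\chi'=\chi-\beta^\top\alpha$ be the result of the first operation. Here $\alpha,\beta$ are non-zero row vectors, and $\alpha\chi^{-1}\beta^\top=0$ because the determinant is unchanged. Take a frame whose size is that of the next block $h$, with dual bases beginning with $f$ and $f'$. Let $A'\in\Sp(V')$ have data $(\iota',\chi')$. Then $\iota=\iota'+f\alpha+f'\beta$ has Gram matrix $\chi^\top-\chi$, so we may assume that $A$ has data $(\iota,\chi)$.

Now $A$ fixes the other basis vectors of $F$, and $(A-1)f=-\iota\chi^{-1}\beta^\top$. So the pivot is $1$, and $\pi A|_F$ has rank one. The complement is $A'$, since $\chi'^{-1}=\chi^{-1}+\chi^{-1}\beta^\top\alpha\chi^{-1}$.

Let $Y'$ be the matrix given for $A'$ by induction. Let $h$ act on $F$ so that the functional $\omega(\cdot,f')$ is cyclic for its transpose. Put $Y=(u^+)^{-1}\Lambda(h,Y')$. Then $AY=u^-\Lambda(h,A'Y')$, and both matrices are conjugate to $\Lambda(h,Y')$ by Lemma \ref{lem:rigid}(1).

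If $z\in\fz(Y)$ commutes with $A$, it is a polynomial in $Y$ and also in $AY$. So it preserves $F$, $F'$ and $V'$. On $V'$ it commutes with $Y'$ and $A'$, hence vanishes. Therefore $\pi Az|_F=0$, that is $\omega(zx,f')=0$ for $x\in F$. As $z|_F\in\F_p[h]$, we get $z=0$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $A=1+p^jE$ and $Y$ lie in $\Sp_{2g}(\Z_p)$, with $j\ge0$. Suppose that $\bar Y$ and $\bar A\bar Y$ are cyclic, without eigenvalues $\pm1$. Consider the function
\[
\Psi(\gamma)=p^{-j}\big(Q_{A\gamma Y\gamma^{-1}}-Q_Y\big)\in\Z_p^g ,
\]
which is polynomial over $\Z_p$ in $\gamma\in\Sp_{2g}$.
\begin{enumerate}[label=\upshape(\arabic*)]
\item If $j\ge1$, the coordinates of $\bar\Psi(\gamma)$ are $\Tr(\bar E\gamma z\gamma^{-1})$, with $z$ running over a basis of $\fz(\bar Y)$.
\item If no non-zero $z\in\fz(\bar Y)$ commutes with $\bar E$, then the differential of $\bar\Psi$ at $1$ is onto.
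\end{enumerate}
\end{lemma}

\begin{proof}
Work over $\F_p$. At a cyclic matrix $Z$, the derivatives of the coefficients of the characteristic polynomial along $(1+X)Z$ span the functionals $\Tr(Xz)$ with $z\in\F_p[Z]$. For $X\in\fsp$ only the skew part of $z$ matters, and the trace form on $\fsp$ is non-degenerate. If $Z-Z^{-1}$ is invertible, multiplication by it exchanges the skew and self-adjoint parts of $\F_p[Z]$, so $\dim\fz(Z)=g$. Hence the derivatives of the $g$ coefficients of $Q_Z$ correspond to a basis of $\fz(Z)$.

This gives (1). For $j\ge1$ it also gives (2), since $\Tr(E[X,z])=\Tr(X[z,E])$. For $j=0$, a linear relation among the differentials is an element $z\in\fz(AY)$ with $\Tr\big(zA(X-YXY^{-1})A^{-1}\big)=0$ for all $X\in\fsp$. Then $A^{-1}zA$ commutes with $Y$ and with $YA$, so it vanishes.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}

Let $A\in\Sp_{2g}(\Z_p)$, with $g$ large in terms of $C_0$.

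\emph{Case 1: $\delta_p(A)\ge C_0$.} For $j\ge1$, lift $A$ modulo $p^j$ to $\Gamma_g$, and apply Proposition \ref{prop:global} with $\ell=p$. As $p\nmid N$, the lift reduces to a matrix congruent to $1$ modulo $p^j$. By Lemma \ref{lem:rigid}, $A$ lies in $\cD(Y_g)$ modulo $p^j$. Since $\cD(Y_g)$ is compact, it contains $A$.

In the other cases $\rk(\bar A-\mu)<C_0$ for some $\mu$, which must be $\pm1$. By Lemma \ref{lem:class} we have $\cD(Y_g)=-\cD(Y_g)$, so we may assume that $\mu=1$ and $A\ne1$. Write $A=1+p^jE$ with $\bar E\ne0$. If $j\geq 1$, then $\bar E\in\fsp$.

\emph{Case 2: $g$ is even.} Use Lemma \ref{lem:field}(1) if $j\ge1$ and Lemma \ref{lem:field}(2) if $j=0$, and lift the result to a conjugate $Y$ of $Y_g$. Then $\gamma=1$ is a zero of $\bar\Psi$, and it is smooth by Lemma \ref{lem:smooth}. Hensel's lemma gives $\gamma\equiv1\pmod p$ with $\Psi(\gamma)=0$. By Lemma \ref{lem:class}, $A\gamma Y\gamma^{-1}$ is conjugate to $Y_g$, so $A\in\cD(Y_g)$.

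\emph{Case 3: $g$ is odd.} We have to choose the plane on which $J$ acts. Let $W\subset V$ be primitive, with $\bar W$ complementary to the image of $\bar A-1$. Let $L=\{v:(A-1)v\in W\}$. If $j\ge1$, replace $L$ by $v_0^\perp$, where $\omega(\bar E\bar v_0,\bar v_0)\ne0$. In both cases $L$ is primitive of corank at most $C_0$, and $(A-1)L\subset pV$.

Every quadratic form in five variables over $\Q_p$ has a non-trivial zero. So the reductions of the zeros of $q_A$ in $L$ span a subspace of codimension at most four in $\bar L$. This subspace is not isotropic, so there are $x,y\in L$ with
\[
q_A(x)=q_A(y)=0,\qquad \omega(x,y)=1 .
\]
Let $V_1=\langle x,y\rangle^\perp$. The compression of $\bar E$ to $\bar V_1$ is non-zero, and if $j=0$ then $\bar A$ is the sum of its restriction to $\bar V_1$ and the identity.

If $A$ fixes $x$ and $y$, we argue as in Case 2 on $V_1$. Otherwise, after replacing $(x,y)$ by $(y,-x)$ if necessary, we have
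\[
(A-1)x=p^m\xi,\qquad (A-1)y\in p^mV,
\]
with $m\ge1$ and $\xi\in W$ primitive. The image of $\bar A-1$ is the orthogonal of its kernel, and it does not contain $\bar\xi$. So there is $a\in V$ with $(A-1)a\in pV$ and $\omega(\xi,a)$ a unit. Since $\omega(\xi,x)=0$, we may subtract a multiple of $x$ and assume $a\perp y$.

Put $x_c=x+p^mca$. Let $\tau_c$ be the element of the unipotent radical of the stabilizer of $y$ that takes $x$ to $x_c$. It is polynomial in $c$ and congruent to $1$ modulo $p$. Let $Y_1\in\Sp(V_1)$ be a conjugate of $Y^\circ$ whose reduction is given by Lemma \ref{lem:field} for the compression of $\bar E$ (or of $\bar A$, if $j=0$). For $\gamma\in\Sp(V_1)$ put
\[
Y=\tau_c(\gamma Y_1\gamma^{-1}\oplus J)\tau_c^{-1},\qquad
\Psi_1=p^{-j}\,(Q_{AY}\bmod Q_{Y_1}),\qquad \Psi_0=p^{-2m}Q_{AY}(0).
\]
We have $Q_Y(s)=sQ_{Y_1}(s)$, and $Q_{Y_1}(0)$ is a unit. So $Q_{AY}=Q_Y$ if $\Psi_1=\Psi_0=0$.

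Modulo $p$, the function $\Psi_1$ does not depend on $c$. It equals $s\bar\Psi(\gamma)$ modulo $Q_{Y_1}$, where $\bar\Psi$ is the function of Lemma \ref{lem:smooth} for the compression. Indeed, for $j\ge1$ only the diagonal blocks of $\bar E$ contribute to the first variation of the determinant, and for $j=0$ the matrix $\bar A$ is block diagonal. Thus $\bar\Psi_1$ vanishes at $\gamma=1$, and its differential in $\gamma$ there is onto.

To compute $\Psi_0$, adjoin $i=\sqrt{-1}$ and put $\eta^\pm=x_c\mp iy$, so that $Y\eta^\pm=\pm i\eta^\pm$. Write $AY-i$ in block form with respect to the line of $\eta^+$ and its complement $\langle\eta^-\rangle\oplus\tau_cV_1$. The first column is $i(A-1)\eta^+$, and the first row is $v\mapsto\omega\big(Yv,(A^{-1}-1)\eta^-\big)/2i$. Both are divisible by $p^m$, and the quotients do not depend on $c$ modulo $p$. The corner entry is
\[
\tfrac12\Big(q_A(x_c)-i\,\omega\big((A-1)x_c,(A-1)y\big)\Big),
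\]
and
\[
q_A(x_c)=p^{2m}\big(c\,\omega(\xi,a+Aa)+c^2q_A(a)\big)\equiv2p^{2m}c\,\omega(\xi,a)\pmod{p^{2m+1}} .
\]
Expanding the determinant, we see that $\Psi_0$ is polynomial over $\Z_p$ and that $\bar\Psi_0=\alpha(\gamma)c+\beta(\gamma)$. Up to a unit, $\alpha(\gamma)$ is the determinant of the complementary block. At $\gamma=1$ the element $i$ is a simple eigenvalue of $\bar A\bar Y$, so $\alpha(1)\ne0$.

Hence $(\bar\Psi_1,\bar\Psi_0)$ has a smooth zero $(1,c_0)$. Hensel's lemma and Lemma \ref{lem:class} finish the proof as in Case 2. \qed

\subsection{The prime $2$}\label{sec:two}

The following is the symplectic form of an obstruction found by R.~C.~Thompson \cite{Th} for $\SL_n$. It proves (II).

\begin{proposition}
For every odd $g$ there is $j$ such that no $A\in\Gamma_g$ with $A\equiv-I\pmod{2^j}$ is a commutator.
\end{proposition}

\begin{proof}
By compactness it suffices to show that no $X,Y\in\Sp_{2g}(\Q_2)$ anticommute. If they did, $X$ would be conjugate to $-X$, and $Q_X$ would be an odd polynomial. The generalized kernel $V_0$ of $X^2+1$ would then have dimension $2m$ with $m$ odd. It is non-degenerate and stable under $Y$.

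The semisimple part $X_s$ of $X$ makes $V_0$ a hermitian space of dimension $m$ over $\Q_2(i)$, with norm form $\omega(X_sv,v)$. The map $Y$ is semilinear and changes the sign of this form. Taking determinants, $(-1)^m=-1$ is a norm from $\Q_2(i)$, which is false.
\end{proof}

\appendix
\section{Polynomials and linear algebra}

\begin{lemma}\label{lem:polys}
There are polynomials $P_0,P_1,\dots$ with the properties listed in Section 2.
\end{lemma}

\begin{proof}
We construct polynomials $R(s)$ and put $P(t)=R(t^2)$. Start with $R=s^3-s+1$. It is comaximal to $R^*$ and to $s+1$, since $R-R^*=s(s-1)$ and $R(0)=R(\pm1)=1$.

In round $r=1,2,\dots$, let $M=2^r$, and let $\Pi$ be the product of $RR^*$ over all earlier $R$. The polynomial
\[
\Delta=\Pi\cdot\prod_{d\le2M}(s^d-1)^2
\]
is monic and palindromic, of some degree $2m>2M$. The new polynomials are $\Delta+s^{m+j}$ for $1\le j\le M$, and their reciprocals are $\Delta+s^{m-j}$.

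Modulo any of these $2M$ polynomials, $s$ and $\Delta$ are units. So are $\Pi$, $s+1$, and the difference of any two of them, as all these divide $\Delta$ times a power of $s$. This proves comaximality. In the first round $\deg\Delta=26$. In general $\log\deg\Delta=O(r^2)$, while at least $2^{r-1}$ polynomials precede round $r$.
\end{proof}

\begin{lemma}\label{lem:frame}
Let $F\subset W\subset V$ be primitive lattices, with $F$ isotropic of rank $n$ and $g\ge\rk W+2n$. Every retraction $\varphi:W\to F$ is the restriction of the projection of a frame $(F,F')$ with $F'\cap W=0$.
\end{lemma}

\begin{proof}
Write $\varphi(x)=\sum\omega(x,y_i)f_i$, with $f_i$ a basis of $F$ and $y_i\in V$. By induction, any $m$ vectors lie in a unimodular sublattice of rank at most $2m$. So $W$ and the $y_i$ lie in a unimodular sublattice whose orthogonal complement has genus at least $n$. That complement contains linearly independent $t_i$ with $\omega(t_i,t_j)=-\omega(y_i,y_j)$. Let $F'$ be the span of the $y_i+t_i$.
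\end{proof}

\begin{lemma}\label{lem:complete}
Let $h$ be a block of size $n$, $F=\Z^n$, and $\lambda^2\equiv1\pmod N$. Let $F_0\subset F$ be primitive of rank $n'\le n/4$, possibly zero. Let $\beta:F_0\to F$ be injective with primitive image, and $\beta\equiv\lambda\pmod N$. Then $\beta$ extends to $b\in\cD(h)$ with $b\equiv\lambda\pmod N$.
\end{lemma}

\begin{proof}
Choose $X$ of rank $n'$ such that $X\oplus F_0$ and $X\oplus\beta F_0$ are primitive. Identify $F$ with $\Z[t]/(\Theta)$, where $\Theta$ is the characteristic polynomial of $h$, so that $X$ and $F_0$ are spanned by the $t^{2j}$ and the $t^{2j+1}$ with $0\le j<n'$. Let $h$ act as $t$.

Since $\Theta$ is even, $t\mapsto\lambda t$ defines an automorphism $\sigma$ of $F/NF$. It satisfies $\sigma h\sigma^{-1}=\lambda h$, and $\det\sigma=\lambda^{n/2}=1$. Take $\gamma_0\in\SL(F)$ equal to $1$ on $X$ and to $\beta$ on $F_0$. Then $\gamma_0^{-1}\sigma$ fixes $X\oplus F_0$ modulo $N$, so it lifts to $\gamma_1\in\SL(F)$ fixing $X\oplus F_0$ pointwise. With $\gamma=\gamma_0\gamma_1$, the matrix $b=\gamma h\gamma^{-1}h^{-1}$ has the required properties.
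\end{proof}

\begin{lemma}\label{lem:skew}
Let $p$ be odd, let $S$ be a non-zero symmetric bilinear form on $F=\F_p^n$ with $n\ge3$, and let $\Theta$ be monic of degree $n$ with $\Theta(0)\ne0$. There is a cyclic $h\in\GL(F)$ with characteristic polynomial $\Theta$ such that no non-zero $\zeta\in\F_p[h]$ is skew for $S$.
\end{lemma}

\begin{proof}
We identify $F$ suitably with $\F_p[t]/(\Theta)$ and let $h$ act as $t$. It suffices to show that a skew $\zeta$ is scalar.

If $S$ has a radical of dimension $r>0$, let it be spanned by $1,\dots,t^{r-1}$. It is preserved by $\zeta$, so $\zeta$ has degree $d<r$. If $d>0$, then $\zeta t^{r-d}$ has degree $r<n$ and is not in the radical, a contradiction.

If $S$ is non-degenerate, let $\tau(x)$ be the coefficient of $t^{n-1}$ in $t^{n-1}x$. The form $\tau(xy)$ is non-degenerate and $\tau(1)=1$. Adding $c\,\tau(x)\tau(y)$ multiplies its discriminant by $1+c$, so we may assume that $S(x,y)=\tau(xy)+c\,\tau(x)\tau(y)$. For skew $\zeta$ and $x\in\ker\tau$ this gives $2\zeta x=-c\,\tau(\zeta x)\in\F_p$. If this were non-zero for some $x$, then $\zeta$ would be a unit mapping $\ker\tau$ into a line, which is impossible. So $\tau(\zeta\,\cdot)$ vanishes on $\ker\tau$, and $\zeta$ is scalar.
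\end{proof}

\end{document}
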